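\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\newtheorem{assu}[defn]{Assumption}
\numberwithin{equation}{defn}

\renewcommand{\O}{{\cal O}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\vol}{\mathop{\rm vol}}
\newcommand{\Pf}{\noindent{\sc Proof.~}}
\newcommand{\qed}{\ $\Box$\par\smallskip}

\title{Vanishing of sections and volumes\\
of weighted Calabi--Yau hypersurfaces\\
via determinants of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Birkar, an ample Weil divisor on a klt Calabi--Yau variety has an effective multiple bounded in terms of the dimension. Esser, Totaro and Wang conjectured the optimal bound for quasi-smooth weighted hypersurfaces of dimension $n\ge 2$: the smallest weight should be at most $3s_{n-1}^2-9s_{n-1}+7$, where $s_0=2$, $s_1=3$, $s_2=7,\ldots$ is Sylvester's sequence. This was known for $n\le 4$, by classification. We prove the conjecture in all dimensions, and show that for $n\ge 4$ only one family attains the bound.
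\par
The proof estimates the determinants formed by the monomials that make the hypersurface quasi-smooth at the coordinate points. The estimates are precise enough to identify all but two or three weights of a hypersurface which is close to being extremal.
\par
The same method gives the largest degree of such a hypersurface, and the smallest volume of an ample Weil divisor on it. This settles the hypersurface case of a second conjecture of the same authors.
\end{abstract}

\section{Introduction}

Weighted projective hypersurfaces are one of the main sources of varieties with trivial canonical class. The quasi-smooth ones have been listed in low dimension: there are $95$ families of surfaces, found by Reid (\cite{Re}, \cite{IF}), $7555$ families of threefolds (\cite{KS2}, \cite{KlS}), and more than a million families of fourfolds (\cite{BK}). Johnson and Koll\'ar proved in \cite{JK} that the list is finite in every dimension.

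More recently, these hypersurfaces have been used to test boundedness theorems. If $A$ is an ample Weil divisor on a klt Calabi--Yau variety $X$ of dimension $n$, then $|\ell A|$ is birational as soon as $\ell$ exceeds a constant depending only on $n$ (\cite{Bi}, corollary 1.4). Hence the first $\ell>0$ with $H^0(X,\ell A)\ne 0$ is bounded above, and the volume of $A$ is bounded below. In \cite{ETW}, Esser, Totaro and Wang show that these bounds must be at least doubly exponential. Their examples are built from Sylvester's sequence $s_0=2$, $s_{k+1}=s_k^2-s_k+1$, and they conjecture that these examples are extremal.

In this paper we prove conjecture 1.4 of \cite{ETW}. Our main theorem \ref{mainthm} states that on every quasi-smooth Calabi--Yau hypersurface $X$ of dimension $n\ge 2$ one has $H^0(X,\O_X(\ell))\ne 0$ for some $\ell$ with
$$1\le \ell\le 3s_{n-1}^2-9s_{n-1}+7.$$
Moreover, for $n\ge 4$ the example of \cite{ETW} is the only family for which no smaller $\ell$ will do. The evidence for the conjecture came from the lists in dimension $n\le 4$. Our argument covers every $n\ge 4$, without computer calculations; for $n=2,3$ we rely on the lists.

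We give two further applications of the method. First, for $n\ge 3$ the degree of $X$ is at most $(s_n-1)(2s_n-3)$, which is a sharp effective form of the finiteness theorem of Johnson and Koll\'ar for these hypersurfaces. Second, for $n\ge 4$ we determine the smallest volume of an ample Weil divisor on such an $X$. It is the value predicted by conjecture 1.2 of \cite{ETW}. That conjecture concerns all canonical Calabi--Yau varieties, and we prove it only for quasi-smooth hypersurfaces.

When all the weights divide the degree, one is dealing with decompositions of $1$ into unit fractions. The extremal r\^ole of Sylvester's sequence then goes back to Curtiss \cite{Cu}; it was applied to Gorenstein weighted projective spaces by Nill \cite{Ni}. For lattice simplices with one interior point, Hensley \cite{He} and Averkov \cite{Av} proved inequalities between sums and products of barycentric coordinates, and Averkov, Kr\"umpelmann and Nill \cite{AKN} derived sharp volume bounds from them. Our proposition \ref{prodsum} and the bound $\la_j\le 1$ in proposition \ref{lambda} are inequalities of this kind, and we exploit them by Soundararajan's majorization method \cite{So}.

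Such inequalities only give the leading terms of the conjectured bounds, because in the extremal hypersurfaces not all the weights divide the degree. What we add is an estimate of the loss caused by a monomial which is not a pure power. It implies that in a nearly extremal hypersurface the large weights are exactly those given by Sylvester's sequence, and that the remaining ones solve a Diophantine problem in at most three unknowns.

Section 2 fixes the notation and recalls the examples. The determinant estimates are in section 3, and in section 4 we use them to describe nearly extremal hypersurfaces. The main theorem is proved in section 5; the proof requires the solution of the problem in three unknowns, which is postponed to section 7. Section 6 contains the applications to degree and volume.

\section{Notation and conventions}

We work over the complex numbers, and refer to \cite{IF} for weighted projective spaces. A hypersurface is {\em quasi-smooth} if its affine cone is smooth away from the vertex.

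\begin{assu}\label{assu}
Throughout the paper $X\subset\P(a_1,\ldots,a_N)$ is a well-formed quasi-smooth hypersurface of dimension $n=N-2\ge 2$ and of degree $d=a_1+\ldots+a_N$. The weights are ordered so that $a_1\ge\ldots\ge a_N$.
\end{assu}

By adjunction, the condition on $d$ means that $X$ is Calabi--Yau. Well-formedness implies that any $N-1$ of the weights have greatest common divisor $1$. The space $H^0(X,\O_X(\ell))$ is the part of degree $\ell$ of the coordinate ring of the cone, so the least $\ell>0$ for which it is nonzero is $a_N$. The volume of $\O_X(1)$ is $d/(a_1\cdots a_N)$.

We write $q_i=a_i/d$, so that $\sum q_i=1$, and we set
$$P_k=\prod_{i\le k}q_i,\qquad R_k=\sum_{i>k}q_i,\qquad \la_j=d\prod_{i\ne j}q_i .$$

\smallskip
\noindent{\em Notation for Sylvester's sequence}. Let $m_k=s_k-1$. Then $m_k=s_0\cdots s_{k-1}$, the first values being $m_0=1$, $m_1=2$, $m_2=6$, $m_3=42$, $m_4=1806$. Putting $\tau_i=1/s_{i-1}$, one has
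$$\tau_1+\ldots+\tau_k=1-\frac1{m_k},\qquad \tau_1\cdots\tau_k=\frac1{m_k}.$$
Finally, let
$$M_n=3m_{n-1}^2-3m_{n-1}+1=3s_{n-1}^2-9s_{n-1}+7 .$$

The general hypersurfaces in the next two examples satisfy assumption \ref{assu}, by propositions 3.3 and 3.1 of \cite{ETW} respectively.

\begin{ex}\label{exA}{\rm Let $m=m_{n-1}$ and $d=m(3m-1)^2$, and take the weights
$$d/s_0,\ \ldots,\ d/s_{n-2},\quad m(3m-1),\quad m(3m-2),\quad 3m^2-3m+1 .$$
Here $a_N=M_n$.}
\end{ex}

\begin{ex}\label{exB}{\rm Let $m=m_n$ and $d=m(2m-1)$, and take the weights
$$d/s_0,\ \ldots,\ d/s_{n-1},\quad m,\quad m-1 .$$
Here the volume of $\O_X(1)$ is $1/(d^{n-1}(m-1))$.}
\end{ex}

We will use two standard majorization inequalities.

\begin{lem}\label{major}
Let $x_1\ge\ldots\ge x_r>0$ and $y_1,\ldots,y_r>0$ be real numbers.
\begin{enumerate}
\item[\rm(i)] If $x_1\cdots x_h\le y_1\cdots y_h$ for all $h$, then $\sum x_i\le\sum y_i$.
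\item[\rm(ii)] If $x_1+\ldots+x_h\le y_1+\ldots+y_h$ for all $h$, with equality for $h=r$, then $\prod x_i\ge\prod y_i$. The products are equal only if $x_i=y_i$ for all $i$.
\end{enumerate}
\end{lem}
\Pf Since $\log t\le t-1$, with equality only for $t=1$, we have
$$\sum(y_i-x_i)\ge\sum x_i\log\frac{y_i}{x_i},\qquad
\sum\log\frac{y_i}{x_i}\le\sum\frac{y_i-x_i}{x_i}.$$
Summing by parts and using that the $x_i$ do not increase, one sees that the first right hand side is $\ge 0$ in case (i), and that the second one is $\le 0$ in case (ii).
\qed

\section{Determinants of monomials}

In this section we derive from quasi-smoothness the inequalities on which the paper rests.

Fix an index $i$. Either the equation of $X$ or one of its partial derivatives is nonzero at the $i$-th coordinate point. In both cases the equation contains a monomial $x_i^{e_i}x_{\si(i)}$, where $\si(i)=i$ is allowed. We choose such a monomial for every $i$, once and for all; the map $\si$ is the graph used by Kreuzer and Skarke in \cite{KS1}. Thus
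$$e_iq_i+q_{\si(i)}=1\qquad\hbox{for $i=1,\ldots,N$.}$$
As $N\ge 4$ and $\sum q_i=1$, we have $e_i\ge 1$, and $e_i\ge 2$ if $\si(i)\ne i$. Therefore $q_i\le 1/2$, with strict inequality if $\si(i)\ne i$.

For a nonempty proper subset $H$ of $\{1,\ldots,N\}$, consider the integer matrix
$$E_H=\big(e_i\delta_{il}+\delta_{\si(i)l}\big)_{i,l\in H},$$
and let $\theta(H)=\det E_H\cdot\prod_{i\in H}q_i$.

\begin{lem}\label{theta}
One has $0<\theta(H)\le 1$. If $i,l\in H$ are distinct and $\si(l)=i$, then $\theta(H)\le 1-q_i$.
\end{lem}
\Pf Multiply each column of $E_H$ by the corresponding $q$. The new matrix has determinant $\theta(H)$. If $\si(l)=l$, then its $l$-th row has a $1$ on the diagonal and zeros elsewhere. If $\si(l)\ne l$, then the diagonal entry is $1-q_{\si(l)}$, and the only other possible nonzero entry is $q_{\si(l)}$, in column $\si(l)$.

The permutations contributing to the determinant are thus products of cycles of $\si$ contained in $H$. So the determinant has a factor
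$$\prod_{c\in C}(1-q_c)\pm\prod_{c\in C}q_c$$
for each such cycle $C$ of length $\ge 2$, and its other factors are the diagonal entries in the rows not belonging to these cycles.

The factor of $C$ is positive, since $q_c<1/2$ for $c\in C$. For any $i\in C$ we have $q_i\le 1-q_i$, so this factor is at most
$$(1-q_i)\Big(\prod_{c\in C\setminus i}(1-q_c)+\prod_{c\in C\setminus i}q_c\Big)\le 1-q_i .$$
Hence all factors lie in $(0,1]$. If $\si(l)=i\ne l$, then either $l$ and $i$ lie on one of the cycles $C$, or row $l$ contributes the factor $1-q_i$.
\qed

By the lemma, there is a unique vector $(y_i)_{i\in H}$ such that
$$e_iy_i+\sum_{l\in H,\ \si(l)=i}y_l=1\qquad\hbox{for all $i\in H$.}$$
These are the weights of the transposed monomials, in the sense of \cite{BH}. For $j\notin H$, we define
$$c_j(H)=1-\sum_{l\in H,\ \si(l)=j}y_l .$$

\begin{lem}\label{cj}
One has $0\le c_j(H)\le 1$. If $c_j(H)=0$, then every index $i\ne j$ belongs to $H$ and satisfies $\si(i)=j$.
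\end{lem}
\Pf For any index $i$, let $S_i$ be the set of those $l\in H\setminus i$ with $\si(l)=i$. For $l\in S_i$ we have $1/e_l=q_l/(1-q_i)$. Therefore
\begin{equation}\label{children}
\sum_{l\in S_i}\frac1{e_l}\le 1,
\end{equation}
with equality only if $S_i$ consists of all the indices different from $i$.

The vector $y$ is the unique fixed point of the affine map
$$(z_i)_{i\in H}\longmapsto\left(\frac{1-\sum_{l\in S_i}z_l}{e_i+\delta_{\si(i)i}}\right)_{i\in H}.$$
By (\ref{children}) this map sends the box $\prod_{i\in H}[0,1/e_i]$ to itself, so it has a fixed point there. Hence $0\le y_i\le 1/e_i$ for all $i\in H$. Both statements now follow from (\ref{children}) for $i=j$.
\qed

\begin{prop}\label{prodsum}
For $1\le k\le N-2$ one has $R_k\ge P_k$.
\end{prop}
\Pf Let $H=\{1,\ldots,k\}$. Multiply the relation $e_iq_i+q_{\si(i)}=1$ by $y_i$ and sum over $i\in H$. This gives
$$\sum_{i\in H}q_i+\sum_{j\notin H}(1-c_j(H))q_j=\sum_{i\in H}y_i,$$
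that is,
$$\sum_{j\notin H}c_j(H)q_j=1-\sum_{i\in H}y_i .$$
At least two indices lie outside $H$, so by lemma \ref{cj} the left hand side is positive and at most $R_k$. By Cramer's rule, the right hand side is an integer multiple of $1/\det E_H$. Thus $R_k\ge 1/\det E_H\ge P_k$, by lemma \ref{theta}.
\qed

\begin{prop}\label{lambda}
Let $j$ be any index, and let $H$ be the set of all the other indices. Then either $\la_j\le c_j(H)\theta(H)$ or $\la_j\le 1/2$. In particular $\la_j\le 1$.
\end{prop}
\Pf Let $A$ be the $N\times N$ matrix whose $i$-th row, for $i\ne j$, is the exponent vector of $x_i^{e_i}x_{\si(i)}$, and whose $j$-th row is $(1,\ldots,1)$. It sends the column $a$ of the weights to the column with all entries equal to $d$. Multiplying by the adjugate of $A$, we find that $d$ divides all the entries of $(\det A)\,a$. The weights are coprime, hence $d$ divides $\det A$.

Subtract from the $j$-th row of $A$ the combination of the other rows with coefficients $y_i$. The resulting row has $c_j(H)$ in column $j$ and zeros elsewhere, so $\det A=c_j(H)\det E_H$. If $c_j(H)>0$, we get $d\le c_j(H)\det E_H$, which is the first alternative.

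Suppose that $c_j(H)=0$, and let $t=d-a_j$. By lemma \ref{cj}, $e_ia_i=t$ for all $i\ne j$. The weights $a_i$ with $i\ne j$ are coprime and have sum $t$. So $t$ is the least common multiple of the $e_i$ with $i\ne j$, and $\sum_{i\ne j}1/e_i=1$. Fix $l\ne j$. The last equation shows that $e_l$ divides $\prod_{i\ne j,l}e_i$, hence so does $t$. Since $e_iq_i=t/d<1$, we obtain
$$t\prod_{i\ne j,l}q_i\le(t/d)^{N-2}\le t/d .$$
Therefore $\la_j\le q_l\le 1/2$.
\qed

\begin{cor}\label{split}
Let $1\le k\le N-2$, and assume that $\la_j>1-q_k$ for all $j>k$. Then $\si(i)=i$ for all $i\le k$, and $\si(j)>k$ for all $j>k$.
\end{cor}
\Pf Write $H_j$ for the complement of the index $j$. As $1-q_k\ge 1/2$, the first alternative of proposition \ref{lambda} holds for every $j>k$. Consequently both $\theta(H_j)$ and $c_j(H_j)$ are larger than $1-q_i$, whenever $i\le k<j$.

Suppose that $\si(l)=i$ with $i\le k$ and $l\ne i$. Choose $j>k$ different from $l$. Then lemma \ref{theta} gives $\theta(H_j)\le 1-q_i$, a contradiction. So an index $i\le k$ is not the image of any other index. This proves the second assertion.

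Suppose now that $i\le k$ and $\si(i)=j\ne i$. By what we have just shown $j>k$, and the equation defining $y_i$ for the set $H_j$ reduces to $e_iy_i=1$. Then $c_j(H_j)\le 1-1/e_i\le 1-q_i$, again a contradiction.
\qed

\section{Nearly extremal hypersurfaces}

We now compare the $q_i$ with the $\tau_i$. The first lemma is proved by the argument of \cite{So}, with proposition \ref{prodsum} replacing the integrality of the denominators.

\begin{lem}\label{sound}
For $0\le k\le N-2$ one has $R_k\ge 1/m_k$.
\end{lem}
\Pf We use induction on $k$, the case $k=0$ being trivial. If $R_k<1/m_k$, then $q_1\cdots q_k<\tau_1\cdots\tau_k$ by proposition \ref{prodsum}. Let $l\le k$ be the largest index such that $q_l\cdots q_k\le\tau_l\cdots\tau_k$. By maximality, $q_l\cdots q_h\le\tau_l\cdots\tau_h$ for all $h$ with $l\le h\le k$. Lemma \ref{major}(i) then gives
$$q_l+\ldots+q_k\le\tau_l+\ldots+\tau_k=\frac1{m_{l-1}}-\frac1{m_k}.$$
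Since $R_{l-1}\ge 1/m_{l-1}$ by induction, we get $R_k\ge 1/m_k$, a contradiction.
\qed

In the rest of this section we fix an integer $k$ with
$$k\ge 3,\qquad N-k\in\{2,3\},$$
and we write $m=m_k$ and $m'=m_{k-1}$. Thus $m'\ge 6$ and $m=m'(m'+1)\ge 7m'$.

\begin{prop}\label{stab}
Let $\eta=\min\{mR_k-1,\,3/4\}$, which is $\ge 0$ by lemma {\rm\ref{sound}}. Then
$$q_k\ge\frac1{4m'}\qquad\hbox{and}\qquad m^2P_kR_k\ge 1+\frac23\,\eta .$$
If $m^2P_kR_k=1$, then $q_i=\tau_i$ for all $i\le k$.
\end{prop}
\Pf Let $1\le h\le k$ and $g=k-h+1$. The numbers $q_h,\ldots,q_k$ are the $g$ largest among at most $g+3$ numbers with sum $R_{h-1}$. By lemma \ref{sound},
\begin{equation}\label{block}
q_h+\ldots+q_k\ge\frac{g}{g+3}\cdot\frac1{m_{h-1}} .
\end{equation}
For $h=k$ this is the first inequality of the statement.

Let $b=(1+\eta)/m$. Then $b\le R_k$, and $b\le 7/(4m)\le 1/(4m')\le q_k$. We apply lemma \ref{major}(ii) to the nonincreasing rearrangement $x$ of $(q_1,\ldots,q_k,R_k)$ and to
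$$y=(\tau_1,\ \ldots,\ \tau_{k-1},\ 1/m'-b,\ b).$$
Both vectors have sum $1$. The condition on the sum of the first $k$ entries holds because every entry of $x$ is $\ge b$.

For $h\le k-1$, we must show that any $h$ of the numbers $q_1,\ldots,q_k,R_k$ have sum at most $1-1/m_h$. If $R_k$ is not among them, this is lemma \ref{sound}. If it is, then the omitted numbers have sum at least $q_h+\ldots+q_k$. By (\ref{block}) it is enough to check that $g/(g+3)\ge 1/s_{h-1}$. This is true for $h=1$ since then $g=k\ge 3$, and for $h\ge 2$ since $g\ge 2$ and $s_{h-1}\ge 3$.

As $1/m'-b=(m'-\eta)/m$, the lemma yields
$$m^2P_kR_k\ge(1+\eta)\Big(1-\frac\eta{m'}\Big)=1+\eta\Big(1-\frac{1+\eta}{m'}\Big)\ge 1+\frac23\,\eta .$$
If the left hand side is $1$, then $\eta=0$ and $x=y=(\tau_1,\ldots,\tau_k,1/m)$. Since $q_k>1/m$, the last entry of $x$ is $R_k$, and the others are the $q_i$.
\qed

\begin{prop}\label{structure}
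Assume that
$$m^2P_kR_k<\Big(\frac m{m-1}\Big)^2\qquad\hbox{and}\qquad \la_j>1-\frac1{4m'}\quad\hbox{for all $j>k$.}$$
Then:
\begin{enumerate}
\item $a_i=d/s_{i-1}$ for $i\le k$;
\item $d=m(a_{k+1}+\ldots+a_N)$ and $\gcd(a_{k+1},\ldots,a_N)=1$;
\item $\si(j)>k$ for all $j>k$.
\end{enumerate}
\end{prop}
\Pf Since $q_k\ge 1/(4m')$, corollary \ref{split} applies. It gives statement 3, and shows that $q_i=1/(e_i+1)$ for $i\le k$. Hence $P_k=1/B$ and $R_k=\nu/B$ for some positive integers $B$ and $\nu$.

As $m\ge 42$, we have $m^2P_kR_k<21/20$. By proposition \ref{stab} this implies $\eta<3/40$, and so $mR_k<43/40$. Therefore
$$\nu=\frac{(mR_k)^2}{m^2P_kR_k}\le(mR_k)^2<2,$$
that is, $\nu=1$. It follows that $1\le(m/B)^2<(m/(m-1))^2$, so $B=m$. Then $m^2P_kR_k=1$, and statement 1 follows from proposition \ref{stab}.

The equality $R_k=1/m$ means that $d=mu$, where $u=a_{k+1}+\ldots+a_N$. For $i\le k$ the weight $a_i=(m/s_{i-1})u$ is a multiple of $u$. Hence a common divisor of $a_{k+1},\ldots,a_N$ divides all the weights, and is $1$.
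\qed

\section{Main theorem}

The proof below uses proposition \ref{three}, whose proof is independent of the rest of the paper.

\begin{thm}\label{mainthm}
Let $X$ be a well-formed quasi-smooth Calabi--Yau hypersurface of dimension $n\ge 2$ in a weighted projective space. Then $H^0(X,\O_X(\ell))\ne 0$ for some $\ell$ with
$$1\le\ell\le M_n=3s_{n-1}^2-9s_{n-1}+7 .$$
If $n\ge 4$ and $H^0(X,\O_X(\ell))=0$ for $1\le\ell<M_n$, then the weights of $X$ are those of example {\rm\ref{exA}}.
\end{thm}
\Pf For $n=2$ and $n=3$, the classification shows that the largest value of $a_N$ is $7=M_2$ and $91=M_3$ respectively; see \cite{ETW}, the discussion preceding conjecture 3.4.

Let $n\ge 4$ and suppose that $a_N\ge M_n$. It is enough to show that the weights are those of example \ref{exA}. We apply section 4 with $k=n-1=N-3$. So $m=m_{n-1}$, and $M_n>3m(m-1)$. Write $P=P_k$ and $R=R_k$, and let $x\ge y\ge z$ be the last three of the $q_i$. Then $x+y+z=R$ and $a_N=dz$.

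\smallskip
\noindent{\sc First step:} {\em the product $PR$ is nearly minimal}. By proposition \ref{lambda}, $dPxy=\la_N\le 1$. Hence
\begin{equation}\label{chain}
3m(m-1)<dz\le\frac{z}{Pxy}\le\frac1{Px}\le\frac3{PR}.
\end{equation}
In particular $m^2PR<m/(m-1)$, which implies the first assumption of proposition \ref{structure}.

\smallskip
\noindent{\sc Second step:} {\em the $\la_j$ are close to $1$}. By proposition \ref{stab}, $1/P\le m^2R$. Together with (\ref{chain}), this gives
$$x<\frac{mR}{3(m-1)},\qquad\hbox{hence}\qquad y\ge\frac{R-x}2>\frac{(2m-3)R}{6(m-1)} .$$
For every $j>k$ we deduce that
$$\la_j\ge dPyz>3m(m-1)\,\frac{y}{m^2R}>1-\frac3{2m}.$$
As $m\ge 7m'$, this is larger than $1-1/(4m')$. So the second assumption holds as well.

\smallskip
\noindent{\sc Final step:} {\em the weights}. Let $w_1\ge w_2\ge w_3$ be the last three weights, and let $u$ be their sum. By proposition \ref{structure} we have $a_i=d/s_{i-1}$ for $i\le n-1$, $d=mu$ and $\gcd(w_1,w_2,w_3)=1$, and $\si$ maps the set of the last three indices to itself. Since now $P=1/m$, the inequality $3m(m-1)<1/(Px)$ in (\ref{chain}) reads $mu/w_1>3m-3$.

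The integer $m$ is even and at least $42$. So all the hypotheses of proposition \ref{three} hold, and $w_1,w_2,w_3$ are the last three weights of example \ref{exA}.
\qed

\begin{rem}{\rm The theorem does not extend to all canonical Calabi--Yau varieties. As observed in \cite{ETW}, the K3 surface $X_{24,30}\subset\P(15,12,10,9,8)$ of \cite{IF} has no sections in degree $1\le\ell<8$, while $M_2=7$.}
\end{rem}

\section{Applications to degree and volume}

In this section $n\ge 3$, and we apply section 4 with $k=n=N-2$. So $m=m_n$, $m'=m_{n-1}$, and $\eta=\min\{mR_n-1,\,3/4\}$. We set
$$\mu=\frac d{2m^2},\qquad \mu_0=1-\frac1{2m};$$
thus $\mu_0$ is the value of $\mu$ in example \ref{exB}.

\begin{lem}\label{two}
One has $\mu(1+2\eta/3)\le 1$. If moreover $\mu>(1-1/m)^2$ and $\mu>1-1/(8m')$, then $a_i=d/s_{i-1}$ for $i\le n$, and
$$d=m(a_{N-1}+a_N),\qquad a_{N-1}\le m,\qquad a_N\le m-1 .$$
\end{lem}
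\Pf We have
$$\la_{N-1}+\la_N=dP_nR_n=2\mu\cdot m^2P_nR_n .$$
Both summands on the left are at most $1$. Hence $\mu\cdot m^2P_nR_n\le 1$, and the first assertion follows from proposition \ref{stab}. As $m^2P_nR_n\ge 1$, both summands are also at least $2\mu-1$.

Under the additional hypotheses, proposition \ref{structure} therefore applies. It remains to bound the last two weights, which are coprime; call them $w$ and $w'$, in either order. Then $w$ divides $m(w+w')-w$ or $m(w+w')-w'$. So it divides $mw'$ or $(m-1)w'$, and hence $m$ or $m-1$. Both weights are thus at most $m$, and being coprime they are not both equal to $m$.
\qed

\begin{thm}\label{degree}
A well-formed quasi-smooth Calabi--Yau hypersurface of dimension $n\ge 3$ has degree at most $(s_n-1)(2s_n-3)$. Equality holds only for the weights of example {\rm\ref{exB}}.
\end{thm}
\Pf The bound equals $m(2m-1)$. If $d\ge m(2m-1)$, then $\mu\ge\mu_0$, and the hypotheses of lemma \ref{two} hold because $m\ge 7m'$. The lemma gives $d\le m(2m-1)$, with equality only if $a_{N-1}=m$ and $a_N=m-1$.
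\qed

\begin{thm}\label{volume}
Let $X$ be a well-formed quasi-smooth Calabi--Yau hypersurface of dimension $n\ge 4$, and let $A$ be an ample Weil divisor on $X$. Then
$$\vol(A)\ge\frac1{(s_n-1)^{n-1}(2s_n-3)^{n-1}(s_n-2)} .$$
Equality holds only if the weights are those of example {\rm\ref{exB}} and $A$ is in the class of $\O_X(1)$.
\end{thm}
\Pf The cone over $X$ is a hypersurface of dimension at least $4$ with an isolated singularity, so it is factorial (\cite{Gr}, expos\'e XI, corollaire 3.14). The class group of $X$ is then generated by $\O_X(1)$, and we may assume that $A$ is in this class. By proposition \ref{lambda},
$$\vol(A)=\frac{d}{a_1\cdots a_N}=\frac1{d^{n-1}a_N\la_N}\ge\frac1{d^{n-1}a_N}.$$
Suppose that $\vol(A)$ is at most the bound in the statement. Then
\begin{equation}\label{small}
\mu^{n-1}a_N\ge\mu_0^{n-1}(m-1).
\end{equation}
By theorem \ref{degree} we have $\mu\le\mu_0$, and so $a_N\ge m-1$.

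Assume first that $\eta=3/4$. Then $\mu\le 2/3$ by lemma \ref{two}. As $m\ge 1806$, we get $(\mu/\mu_0)^{n-1}<(0.68)^3<1/3$. On the other hand, theorem \ref{mainthm} gives
$$a_N\le 3m'^2-3m'+1<3(m-1).$$
These two inequalities contradict (\ref{small}).

Therefore $mR_n=1+\eta\le(1+2\eta/3)^2\le\mu^{-2}$, and
$$a_N\le\frac{dR_n}2=\mu m^2R_n\le\frac m\mu .$$
Substituting in (\ref{small}) and using $\mu_0^2>1-1/m$, we find
$$\mu^{n-2}\ge\mu_0^{n-1}\Big(1-\frac1m\Big)>\Big(1-\frac1m\Big)^{(n+1)/2}.$$
Since $(n+1)/2\le 2(n-2)$, it follows that $\mu>(1-1/m)^2>1-2/m$. The last number exceeds $1-1/(8m')$, because $m\ge 43m'$. So lemma \ref{two} applies. As $a_N\ge m-1$, it gives $a_N=m-1$. Then (\ref{small}) forces $\mu=\mu_0$, and we conclude by theorem \ref{degree}.
\qed

\begin{rem}{\rm For $n=2,3$, the volume of $\O_X(1)$ is already known to be minimal in example \ref{exB}, by classification; see \cite{ETW}, the discussion preceding conjecture 3.2.}
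\end{rem}

\section{The three smallest weights}

\begin{prop}\label{three}
Let $m\ge 42$ be an even integer, and let $M=3m^2-3m+1$. Let $w_1\ge w_2\ge w_3\ge M$ be integers with greatest common divisor $1$ and sum $u$, such that $mu/w_1>3m-3$. Assume that there are integers $e_i$ and a map $\si$ from $\{1,2,3\}$ to itself with
$$e_iw_i+w_{\si(i)}=mu\qquad\hbox{for $i=1,2,3$.}$$
Then $(w_1,w_2,w_3)=(m(3m-1),\,m(3m-2),\,M)$.
\end{prop}
\Pf We first bound the exponents. Write $e_i=3m-1+h_i$, so that the equations become
\begin{equation}\label{hi}
h_iw_i=m(u-3w_i)+(w_i-w_{\si(i)}).
\end{equation}
Let $\delta=w_1-w_3$. It is positive, since the $w_i$ are coprime and larger than $1$. We have
$$u-3w_1\le-\delta,\qquad |u-3w_2|\le\delta,\qquad u-3w_3\ge\delta,\qquad |w_i-w_{\si(i)}|\le\delta .$$
So (\ref{hi}) gives
$$h_1w_1\le-(m-1)\delta,\qquad |h_2|w_2\le(m+1)\delta,\qquad h_3\ge 1 .$$
On the other hand $e_1\ge mu/w_1-1>3m-4$, that is, $h_1\ge-2$. Hence $h_1\in\{-1,-2\}$, and $(m-1)\delta\le 2w_1=2w_3+2\delta$. Thus $\delta\le 2w_3/(m-3)$, which in turn implies $|h_2|\le 2$.

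Adding the three equations (\ref{hi}), we get $|\sum h_iw_i|\le 3\delta$. Therefore
$$|h_1+h_2+h_3|\,w_3\le 3\delta+|h_1|\delta+|h_2|\delta\le 7\delta<w_3 .$$
So $h_1+h_2+h_3=0$, and in particular $h_1+h_2\le-1$.

\smallskip
We now express $w_3$ as a determinant. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\Z^3$, and let
$$v_i=e_i\varepsilon_i+\varepsilon_{\si(i)}-(m,m,m).$$
The $v_i$ are orthogonal to the primitive vector $w=(w_1,w_2,w_3)$. Hence the cross product $v_1\times v_2$ is an integer multiple of $w$.

For $i=1,2$, set $f_i=1$ if $\si(i)=i$ and $g_i=1$ if $\si(i)=3-i$; otherwise set them equal to $0$. Let $t_i=h_i+f_i-1$, so that $|t_i|\le 3$. Then
$$v_1=(2m+t_1,\ g_1-m,\ *),\qquad v_2=(g_2-m,\ 2m+t_2,\ *),$$
and the third coordinate of $v_1\times v_2$ is
$$\Delta=(2m+t_1)(2m+t_2)-(m-g_1)(m-g_2)=3m^2+Lm+t_1t_2-g_1g_2,$$
where
$$L=2(h_1+h_2)-4+(2f_1+g_1)+(2f_2+g_2).$$
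As $2f_i+g_i\le 2$, we have $L\le-2$. So
$$0<(2m-3)^2-m^2\le\Delta\le 3m^2-2m+9<2M .$$
Since $w_3\ge M$ divides $\Delta$, we conclude that $\Delta=w_3$ and $v_1\times v_2=w$.

If $L\le-4$, then $\Delta\le 3m^2-4m+9<M$, which is excluded. Hence $L\ge-3$. This forces $h_1+h_2=-1$, so that $(h_1,h_2)$ is $(-1,0)$ or $(-2,1)$. It also forces $(2f_1+g_1)+(2f_2+g_2)\ge 3$, which leaves three possibilities for $\si(1)$ and $\si(2)$.

\smallskip
\noindent{\sc Case $\si(1)=1$, $\si(2)=2$.} Here $v_1=(2m+t_1,-m,-m)$ and $v_2=(-m,2m+t_2,-m)$, with $(t_1,t_2)=(-1,0)$ or $(-2,1)$. As $m$ is even, one of these two vectors is divisible by $2$. Then so is $w=v_1\times v_2$, which is impossible.

\smallskip
\noindent{\sc Case $\si(1)=\si(2)=2$.} Here $L=-3$, $g_1g_2=0$, and $(t_1,t_2)$ is $(-2,0)$ or $(-3,1)$. So $\Delta\le 3m^2-3m<M$, which is impossible.

\smallskip
\noindent{\sc Case $\si(1)=\si(2)=1$.} Here $L=-3$, $g_1g_2=0$, and $(t_1,t_2)$ is $(-1,-1)$ or $(-2,0)$. Only the first choice gives $\Delta\ge M$. Then $v_1=(2m-1,-m,-m)$ and $v_2=(1-m,2m-1,-m)$, so that
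$$w=v_1\times v_2=\big(m(3m-1),\ m(3m-2),\ 3m^2-3m+1\big),$$
as claimed.
\qed

\begin{thebibliography}{AKN}

\bibitem[Av]{Av} G. Averkov, {\em On the size of lattice simplices with a single interior lattice point}, SIAM J. Discrete Math. {\bf 26} (2012), 515--526.

\bibitem[AKN]{AKN} G. Averkov, J. Kr\"umpelmann, B. Nill, {\em Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}, Adv. Math. {\bf 274} (2015), 118--166.

\bibitem[BH]{BH} P. Berglund, T. H\"ubsch, {\em A generalized construction of mirror manifolds}, Nuclear Phys. B {\bf 393} (1993), 377--391.

\bibitem[Bi]{Bi} C. Birkar, {\em Geometry of polarised varieties}, Publ. Math. IH\'ES {\bf 137} (2023), 47--105.

\bibitem[BK]{BK} G. Brown, A. Kasprzyk, {\em Four-dimensional projective orbifold hypersurfaces}, Exp. Math. {\bf 25} (2016), 176--193.

\bibitem[Cu]{Cu} D. R. Curtiss, {\em On Kellogg's Diophantine problem}, Amer. Math. Monthly {\bf 29} (1922), 380--387.

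\bibitem[ETW]{ETW} L. Esser, B. Totaro, C. Wang, {\em Varieties of general type with doubly exponential asymptotics}, Trans. Amer. Math. Soc. Ser. B {\bf 10} (2023), 288--309; arXiv:2109.13383.

\bibitem[Gr]{Gr} A. Grothendieck, {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[He]{He} D. Hensley, {\em Lattice vertex polytopes with interior lattice points}, Pacific J. Math. {\bf 105} (1983), 183--191.

\bibitem[IF]{IF} A. R. Iano-Fletcher, {\em Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 101--173.

\bibitem[JK]{JK} J. M. Johnson, J. Koll\'ar, {\em Fano hypersurfaces in weighted projective 4-spaces}, Exp. Math. {\bf 10} (2001), 151--158.

\bibitem[KlS]{KlS} A. Klemm, R. Schimmrigk, {\em Landau--Ginzburg string vacua}, Nuclear Phys. B {\bf 411} (1994), 559--583.

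\bibitem[KS1]{KS1} M. Kreuzer, H. Skarke, {\em On the classification of quasihomogeneous functions}, Comm. Math. Phys. {\bf 150} (1992), 137--147.

\bibitem[KS2]{KS2} M. Kreuzer, H. Skarke, {\em No mirror symmetry in Landau--Ginzburg spectra!}, Nuclear Phys. B {\bf 388} (1992), 113--130.

\bibitem[Ni]{Ni} B. Nill, {\em Volume and lattice points of reflexive simplices}, Discrete Comput. Geom. {\bf 37} (2007), 301--320.

\bibitem[Re]{Re} M. Reid, {\em Canonical 3-folds}, in: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 273--310.

\bibitem[So]{So} K. Soundararajan, {\em Approximating 1 from below using $n$ Egyptian fractions}, arXiv:math/0502247.

\end{thebibliography}

\end{document}
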